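\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title{Truchet tilings and reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hooper proved by renormalization that the curves of a Truchet tiling
generated by two independent symmetric Markov chains are almost surely
closed. We give a short proof by reflecting paths. At every scale, eight
coin tosses suffice to build a rectangle which the curves near the origin
cannot leave. No limit theorem is used, and the argument does not need
stationarity, independence or the Markov property.
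\end{abstract}

\maketitle

\section{Preliminary remarks}

Theorem~\ref{thm:markov} below is Hooper's \cite[Theorem 2]{Hoo11}. The case
of fair coins was proved earlier by Pete \cite[\S2]{Pet08} in the language of
corner percolation, and Pete's proof is the closest to the one given here.
Two ideas are taken from it: the height function of Lemma~\ref{lem:height},
and the plan of searching a geometric sequence of scales for a rectangle
whose boundary is too high for a curve to cross. The contribution of this
note is the way these rectangles are produced, together with the more general
Theorem~\ref{thm:coins} which results.

\section{Introduction}

For $s\in\{\pm1\}$, the \emph{Truchet tile} $T_s$ is a unit square in which
the four midpoints of the sides are joined in pairs by two segments of slope
$s$. (The segments are usually drawn as circular arcs, which makes no
difference here.) Two sequences $\omega,\omega'\in\{\pm1\}^{\Z}$ determine a
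tiling of the plane, in which the square $[m-1,m]\times[n-1,n]$ carries the
tile $T_{\omega_m\omega'_n}$. This is the tiling of \cite{Hoo11}, translated
by $(-\frac12,-\frac12)$. The midpoint of each edge lies on exactly two
segments. So the segments link up into disjoint \emph{curves}, and every
bounded curve is closed.

Fix $0<p,p'<1$, and let $\omega_0$ and $\omega'_0$ be fair random signs.
Working outward from the index $0$ in both directions, let each term of
$\omega$ repeat the previous one with probability $p$, and let each term of
$\omega'$ do so with probability $p'$. All these choices are independent.

\begin{theorem}[Hooper]\label{thm:markov}
With $\omega$ and $\omega'$ chosen in this way, almost surely every curve of
the tiling is closed. In particular, the curve through any given edge is
closed with probability $1$.
\end{theorem}

We refer to the products $\omega_n\omega_{n+1}$ and $\omega'_n\omega'_{n+1}$,
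for $n\in\Z$, as the \emph{coins}. The coins together with $\omega_0$ and
$\omega'_0$ can be prescribed freely, and they determine $(\omega,\omega')$.
To \emph{turn over} a coin is to change its sign while holding $\omega_0$,
$\omega'_0$ and the other coins fixed. Our proof uses only one property of
the distribution.

\begin{theorem}\label{thm:coins}
Let $(\omega,\omega')$ be a random pair of sequences, and let $\delta>0$.
Suppose that each coin takes each of its two values with conditional
probability at least $\delta$, given $\omega_0$, $\omega'_0$ and all the
other coins. Then almost surely every curve of the tiling is closed.
\end{theorem}

In Theorem~\ref{thm:markov}, the coins and the signs $\omega_0,\omega'_0$ are
mutually independent. So it follows from Theorem~\ref{thm:coins} with
$\delta=\min\{p,1-p,p',1-p'\}$.

Here is the idea. The curves are level lines of $X(x)-Y(y)$, where $X$ and
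$Y$ are the partial sums of $\omega$ and $\omega'$. Follow each of $X$ and
$Y$ away from the origin in both directions. Cut the four resulting walks
into stages, ending stage $k$ as soon as the walk has moved up or down by
$2\cdot3^k$. Then:
\begin{enumerate}
\item If both halves of $X$ rise and both halves of $Y$ fall in two
consecutive stages, the curves near the origin are trapped.
\item Turning over the coin at the start of a stage reverses the direction of
that stage, and does not move any of the cuts.
\end{enumerate}
So, whatever the other coins show, eight coins can set a trap.

\subsection{Motivation}

The proof in \cite{Hoo11} constructs a renormalization of the tilings,
follows its action on Markov measures and on a six-dimensional cocycle, and
shows that a normalized product of matrices tends to zero. Pete's proof,
written for $p=p'=\frac12$, is much shorter. It uses squares of deterministic
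size, and therefore needs two facts about random walks. First, an event which
constrains the whole path on the scale $\sqrt N$ up to time $2N$ has
probability bounded away from zero; this is drawn from Brownian scaling.
Second, such events at well separated scales are nearly independent. For
other values of $p$ and $p'$, one would need both facts for walks with
correlated steps.

Our aim is to do without either fact. Since we fix the heights and let the
walks choose the times, we never need to know how fast a walk spreads. The
single inequality of Lemma~\ref{lem:eight} supplies both the lower bound and
the control of dependence between scales. We use no central limit theorem,
recurrence theorem, martingale or zero-one law. The earlier papers do obtain
more than closedness: we recover neither the critical exponents of
\cite{Pet08} nor the renormalization of \cite{Hoo11}.

The remaining ingredients also have a history. Rectangles bounded by stopping
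times are used in the study of additive Brownian motion by Dalang and Walsh
\cite{DW93} and by Dalang and Mountford \cite[\S2]{DM17}. Walks driven by
independent coins as above are the coin-turning walks of \cite{EVW20}.
Reflecting a path at a stopping time is classical. The hypothesis of
Theorem~\ref{thm:coins} is a uniform version of the finite energy condition
of percolation theory \cite{NS81}, imposed on the coins. It cannot be
replaced by stationarity and absence of drift, since codings of irrational
rotations can produce bi-infinite curves with positive probability
\cite[Theorem 4]{Hoo13}.

\subsection{Outline}

Section~\ref{sect:walks} introduces the height function and the four walks.
Section~\ref{sect:reflection} proves statements (1) and (2), which are
deterministic. Section~\ref{sect:random} deduces Theorem~\ref{thm:coins}.
None of the cited results is used in the proofs.

\section{Truchet tilings and walks}\label{sect:walks}

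Let $X,Y:\R\to\R$ be the continuous functions with $X(0)=Y(0)=0$ whose slopes
on each interval $[m-1,m]$ are $\omega_m$ and $\omega'_m$, respectively.

\begin{lemma}[Height function]\label{lem:height}
The function $H(x,y)=X(x)-Y(y)$ is constant along each curve.
\end{lemma}

\begin{proof}
On the square $[m-1,m]\times[n-1,n]$, the function $H$ is affine with
gradient $(\omega_m,-\omega'_n)$. This is orthogonal to the direction
$(1,\omega_m\omega'_n)$ of the two segments in that square.
\end{proof}

The four \emph{walks} are the functions $X(t)$, $X(-t)$, $Y(t)$ and $Y(-t)$
of the time $t\ge0$. Let $W$ be one of them, and let $n\ge1$ be an integer.
The product of the slopes of $W$ just before and just after time $n$ is a
coin, which we call the \emph{coin of $W$ at time $n$}. For $X(t)$ it is
$\omega_n\omega_{n+1}$, and for $X(-t)$ it is $\omega_{-n}\omega_{-n+1}$.
Turning this coin over negates all slopes of $W$ after time $n$. That is, it
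performs the reflection
\begin{equation}\label{eq:reflect}
W(t)\ \longmapsto\ 2W(n)-W(t)\qquad\text{for } t\ge n.
\end{equation}
It changes neither $W$ on $[0,n]$ nor the other three walks.

\section{Reflection of walks}\label{sect:reflection}

In this section we assume that all four walks are unbounded. The reflections
\eqref{eq:reflect} preserve this property.

\begin{definition}
Given a walk $W$, set $t_0=1$ and
\[
t_{k+1}=\min\{t>t_k\ :\ |W(t)-W(t_k)|=2\cdot3^k\}\qquad\text{for }k\ge0.
\]
These times are integers. The interval $[t_k,t_{k+1}]$ is \emph{stage $k$} of
$W$. The stage \emph{rises} if $W(t_{k+1})>W(t_k)$ and \emph{falls}
otherwise; this is its \emph{direction}. We let $E_k$ be the event that
stages $k$ and $k+1$ rise for both $X(t)$ and $X(-t)$, and fall for both
$Y(t)$ and $Y(-t)$.
\end{definition}

\begin{proposition}[Trapping]\label{prop:trap}
If $E_k$ holds for infinitely many $k$, then every curve is closed.
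\end{proposition}

\begin{proof}
By induction on $j$, every walk satisfies $|W|\le3^j$ on $[0,t_j]$. Write
$u=3^k$, and suppose that stages $k$ and $k+1$ of $W$ rise. Then $W\ge-3u$ on
$[0,t_{k+1}]$, and $W(t_{k+1})\ge-u+2u=u$. During stage $k+1$ the walk stays
within $6u$ of $W(t_{k+1})$, and it finishes $6u$ above this value. Hence
\[
W\ge-5u\ \text{ on }[0,t_{k+2}]\qquad\text{and}\qquad W(t_{k+2})\ge7u.
\]
If both stages fall, the same inequalities hold for $-W$. In either case
$t_{k+2}\ge7u$, because the slopes of $W$ are $\pm1$.

Now suppose $E_k$ holds. Let $a,b,c,d$ be the times $t_{k+2}$ of the walks
$X(-t)$, $X(t)$, $Y(-t)$, $Y(t)$, and let $R_k=[-a,b]\times[-c,d]$. On the
vertical sides of $R_k$ we have $X(x)\ge7u$ and $Y(y)\le5u$. On the
horizontal sides we have $X(x)\ge-5u$ and $Y(y)\le-7u$. Therefore
\[
H\ge2u\ \text{ on }\partial R_k\qquad\text{and}\qquad
R_k\supset[-7u,7u]^2.
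\]
Given a point $z$ on a curve, choose $k$ such that $E_k$ holds, and so large
that $z\in R_k$ and $H(z)<2\cdot3^k$. By Lemma~\ref{lem:height}, the curve
does not meet $\partial R_k$. So it is bounded, and hence closed.
\end{proof}

\begin{lemma}[Reflection]\label{lem:reflect}
Turning over the coin of $W$ at time $t_k$ changes none of the times $t_j$.
It preserves the directions of the stages $j<k$ of $W$, and reverses those of
the stages $j\ge k$.
\end{lemma}

\begin{proof}
By \eqref{eq:reflect}, the walk is unchanged up to time $t_k$, and every
increment $W(t)-W(s)$ with $s,t\ge t_k$ is negated. The later times $t_j$
depend only on the absolute values of these increments.
\end{proof}

\section{Random tilings}\label{sect:random}

Assume the hypothesis of Theorem~\ref{thm:coins}. Let $c_1,\dots,c_r$ be
distinct coins, and let $G$ be an event which is invariant under turning over
each of them. In other words, $G$ is determined by $\omega_0$, $\omega'_0$
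and the remaining coins. Applying the hypothesis $r$ times gives
\begin{equation}\label{eq:coins}
\PP\big(G\cap\{(c_1,\dots,c_r)=v\}\big)\ \ge\ \delta^r\,\PP(G)
\qquad\text{for every }v\in\{\pm1\}^r.
\end{equation}

Divide the coins of a walk into consecutive blocks of length $r$. By
\eqref{eq:coins}, the probability that each of the first $n$ blocks contains
a $-1$ is at most $(1-\delta^r)^n$. So almost surely, for every $r$, the walk
somewhere takes $r$ consecutive steps in one direction. Thus all four walks
are almost surely unbounded, and we restrict attention to this event.

\begin{lemma}[Eight coins]\label{lem:eight}
If the event $B$ is determined by the directions of the stages $j<k$ of the
four walks, then $\PP(B\cap E_k)\ge\delta^8\,\PP(B)$.
\end{lemma}

\begin{proof}
Consider the coins at the times $t_k$ and $t_{k+1}$ of each of the four
walks. By Lemma~\ref{lem:reflect}, turning over any of these eight coins
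affects neither the eight times nor the occurrence of $B$. With everything
else held fixed, exactly one setting $v\in\{\pm1\}^8$ of these coins produces
$E_k$. Indeed, in each walk, one value of the coin at $t_k$ gives stage $k$
the required direction, and then one value of the coin at $t_{k+1}$ does the
same for stage $k+1$.

Partition $B$ into countably many events $G$ according to the eight times and
the setting $v$. Each $G$ singles out eight fixed coins and is invariant
under turning them over, and $E_k$ holds on $G$ exactly when these coins show
$v$. So \eqref{eq:coins} gives $\PP(G\cap E_k)\ge\delta^8\,\PP(G)$. Now sum
over $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coins}]
The event $E_j$ is determined by the directions of stages $j$ and $j+1$. So,
by Lemma~\ref{lem:eight} and induction on $n$, for every $k$ we have
\[
\PP\big(\text{none of }E_k,E_{k+2},\dots,E_{k+2n-2}\text{ holds}\big)
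\ \le\ (1-\delta^8)^n.
\]
Letting $n\to\infty$ for each $k$, we see that almost surely infinitely many
of the events $E_j$ hold. By Proposition~\ref{prop:trap}, every curve is then
closed.
\end{proof}

\end{document}
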